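\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\title[Short answers to Aliprantis's questions]{Short answers to Aliprantis's questions on locally solid topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Five questions raised by C.\ D.\ Aliprantis in 1974 about the completion of a locally solid vector lattice were recently settled in the negative by Mu\~noz-Lahoz, Taylor and Tradacete. We give a shorter proof of their five theorems. The counterexamples for the $\sigma$-Lebesgue property, for property (B,~i) and for approximation by upper elements are instances of a single construction with functions that are constant off a finite set. For property (B,~i), the additivity of the $\ell_1$ norm takes the place of a recursive diagonal argument. The two counterexamples concerning regularity are copies of $C[0,1]$. One of them is the diagonal of $C[0,1]\times L_1[0,1]$, where the first factor has the topology of uniform convergence on countable compact sets.
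\end{abstract}

\maketitle

\section{Introduction}

Which properties of a Hausdorff locally solid vector lattice survive completion, and how is the space placed inside its completion? C.\ D.\ Aliprantis examined both matters in 1974 \cite{A74}. Several of his theorems assume metrizability, and his paper closes with open problems that amount to five questions. D.\ Mu\~noz-Lahoz, M.\ A.\ Taylor and P.\ Tradacete \cite{MTT} have recently shown that each of them has a negative answer, even for locally convex topologies. This note proves their five theorems again, in the same generality and with less work. Our proofs use only textbook facts. The earlier results quoted in the background subsections serve as motivation.

We take the questions in the order of \cite{MTT}. The first three (Sections~\ref{sec:q1}--\ref{sec:q3}) concern sequences. They are answered by one construction, Proposition~\ref{prop:XT}, which exploits the fact that countably many finite sets cannot cover an uncountable set. The largest saving is for property (B,~i). The proof in \cite{MTT} needs a suitable coordinate of an uncountable product, and produces it by a recursion involving lattice-linear expressions, combined with a diagonal argument. We let the coordinates take values in $\ell_1$, and then all but countably many of them are suitable. The last two questions (Sections~\ref{sec:q4} and~\ref{sec:q5}) are answered by two topologies on $C[0,1]$. In our example for Question~\ref{q4} every monotone Cauchy net converges, which makes the generalized (A,~0) property immediate. In both sections an explicit cut-off function does the job of the Tietze extension theorem.

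Several ingredients are borrowed. The idea of allowing finitely many modifications on an uncountable index set, and then passing to an index that a given sequence leaves untouched, comes from \cite[Section~3]{MTT}. Our space for Question~\ref{q1} is a dense sublattice of the one in \cite[Section~2]{MTT}, and the argument is a condensed form of theirs; that answer was first announced in \cite[Section~2.3]{ML}. The space for Question~\ref{q3} is a classical one. The example for Question~\ref{q5} is a minor variant of one due to E.\ Bilokopytov \cite[Example~9.8]{B}, and there we only shorten the verification given in \cite{MTT}. To our knowledge, the examples for Questions~\ref{q2} and~\ref{q4} are new.

\subsection{Preliminaries and notation}

Our terminology is that of \cite{AB}. The words \emph{Cauchy}, \emph{bounded} and \emph{complete}, and the symbol $\to$, refer to the topology. We write $x_\alpha\downarrow0$ when the net decreases and has infimum $0$ in the vector lattice under discussion. A topology is \emph{locally convex-solid} when it is generated by lattice seminorms. Products carry the product topology and the coordinatewise order, so a product of complete Hausdorff locally convex-solid vector lattices is a space of the same kind. The sequence spaces $c$, $c_0$ and $\ell_1$ have their usual norms and order, and $e_j$ is the $j$th unit vector.

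A vector sublattice $X$ of a vector lattice $Y$ is \emph{regular} if each subset of $X$ with infimum $0$ in $X$ has infimum $0$ in $Y$. It is \emph{order dense} if for each $0<y\in Y$ there is $x\in X$ with $0<x\le y$.

In a Hausdorff locally solid vector lattice $X$ the lattice operations are continuous and the cone $X_+$ is closed \cite[Chapter~2]{AB}. In particular, the limit of a convergent decreasing net is its infimum. We regard $X$ as a subspace of its completion $\hat X$, which is ordered by the closure of $X_+$.

Each of our examples is a vector sublattice $X$ of a complete Hausdorff locally convex-solid vector lattice $Y$, with the induced topology. Such an $X$ is automatically Hausdorff and locally convex-solid, and
\begin{center}
\emph{$\hat X$ is the closure of $X$ in $Y$, with the order of $Y$.}
\end{center}
Indeed, this closure is complete and is a vector sublattice. Its positive cone is the closure of $X_+$, because $x_\alpha\to y\ge0$ implies $x_\alpha^+\to y$.

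We shall twice use Dini's theorem: if a monotone net of continuous real functions on a compact space converges pointwise to a continuous function, then it converges uniformly.

\section{Question 1}\label{sec:q1}

\subsection{Background}

\begin{defn}
A locally solid vector lattice is \emph{$\sigma$-Lebesgue} if $x_n\to0$ for each of its sequences with $x_n\downarrow0$.
\end{defn}

The analogous property for nets is always inherited by the completion \cite[Theorem~3.2]{A74}. The sequential property is inherited when the topology is metrizable \cite[Theorem~5.1]{A74}.

\begin{question}[{\cite[Open Problem 1]{A74}}]\label{q1}
Must the completion of a Hausdorff $\sigma$-Lebesgue space be $\sigma$-Lebesgue?
\end{question}

\subsection{Solution}

We start with the construction that answers the first three questions. Fix an uncountable set $A$ for the rest of the paper.

\begin{prop}\label{prop:XT}
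Let $E$ and $F$ be Banach lattices, let $D$ be a dense vector sublattice of $F$, and let $T\colon D\to E$ be a lattice homomorphism, not necessarily continuous. Put
\[
X_T=\{\,(f,x)\in E^A\times D: f(a)=Tx\text{ for all but finitely many }a\in A\,\}.
\]
\begin{enumerate}
\item $X_T$ is a vector sublattice of $E^A\times F$, and its completion is $E^A\times F$.
\item For each sequence $(f_n,x_n)$ in $X_T$ there is $a\in A$ such that $f_n(a)=Tx_n$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $T$ preserves the linear and lattice operations, $X_T$ is a vector sublattice. To see that it is dense, take $(g,y)\in E^A\times F$, a finite set $G\subseteq A$ and $\varepsilon>0$. Choose $x\in D$ with $\|x-y\|<\varepsilon$, and let $f$ be equal to $g$ on $G$ and to $Tx$ elsewhere. Then $(f,x)\in X_T$ lies in the basic neighborhood of $(g,y)$ given by $G$ and $\varepsilon$.

(ii) The finite sets $\{a:f_n(a)\ne Tx_n\}$, $n\in\N$, do not cover $A$.
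\end{proof}

For Question~\ref{q1}, take $E=\R$, $D=F=c$ and $Tx=\lim_jx(j)$.

\begin{lem}
With these choices, $X_T$ is $\sigma$-Lebesgue.
\end{lem}

\begin{proof}
Let $(f_n,x_n)\downarrow0$ in $X_T$. The vectors $(\chi_{\{a\}},0)$ and $(0,e_j)$ belong to $X_T$, so no strictly positive multiple of them is a lower bound of the sequence. Hence $f_n(a)\to0$ for all $a\in A$, and $x_n(j)\to0$ for all $j\in\N$. By Proposition~\ref{prop:XT}(ii), also $Tx_n\to0$. Thus $(x_n)$ decreases pointwise to $0$ on the compact space $\N\cup\{\infty\}$, and Dini's theorem gives $\|x_n\|_\infty\to0$. Therefore $(f_n,x_n)\to0$.
\end{proof}

In the completion $\R^A\times c$ we have $(0,\chi_{\{j:\,j>n\}})\downarrow0$, although the second coordinates all have norm $1$. This proves the first theorem.

\begin{thm}[{\cite[Theorem 2.5]{MTT}}]
A Hausdorff locally convex-solid vector lattice can be $\sigma$-Lebesgue while its completion is not.
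\end{thm}

\section{Question 2}\label{sec:q2}

\subsection{Background}

\begin{defn}
A locally solid vector lattice $X$ has \emph{property (B,~i)} if all bounded increasing sequences in $X_+$ are Cauchy.
\end{defn}

Among Banach lattices this property singles out the KB-spaces, so $\ell_1$ has it and $c_0$ does not. It passes from a metrizable space to its completion \cite[Theorem~5.3]{A74}.

\begin{question}[{\cite[Open Problem 1]{A74}}]\label{q2}
Must the completion of a Hausdorff space with property (B,~i) have property (B,~i)?
\end{question}

\subsection{Solution}

Apply Proposition~\ref{prop:XT} with $F=c_0$, $D=E=\ell_1$ and $T$ the identity map. That is, let
\[
X=\{\,(f,x)\in(\ell_1)^A\times c_0: f(a)=x\text{ for all but finitely many }a\in A\,\}.
\]

\begin{lem}
$X$ has property (B,~i).
\end{lem}

\begin{proof}
Let $(f_n,x_n)$ be a bounded increasing sequence in $X_+$. For each $a\in A$, the numbers $\|f_n(a)\|_1$ increase and are bounded, and
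\[
\|f_m(a)-f_n(a)\|_1=\|f_m(a)\|_1-\|f_n(a)\|_1\qquad(m\ge n).
\]
So $(f_n(a))$ is Cauchy in $\ell_1$ for each $a$, which means that $(f_n)$ is Cauchy in $(\ell_1)^A$. By Proposition~\ref{prop:XT}(ii), the sequence $(x_n)$ is one of the sequences $(f_n(a))$. It is therefore Cauchy in $\ell_1$, and hence in $c_0$.
\end{proof}

The completion of $X$ is $(\ell_1)^A\times c_0$. There the sequence $(0,e_1+\dots+e_n)$ is positive, increasing and bounded, and it is not Cauchy. We obtain the second theorem.

\begin{thm}[{\cite[Theorem 3.6]{MTT}}]
A Hausdorff locally convex-solid vector lattice can have property (B,~i) while its completion does not.
\end{thm}

\section{Question 3}\label{sec:q3}

\subsection{Background}

\begin{defn}
Let $X$ be a Hausdorff locally solid vector lattice. The \emph{upper elements} of $\hat X$ are the limits in $\hat X$ of increasing sequences from $X_+$.
\end{defn}

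When $X$ is metrizable, each positive element of $\hat X$ is the limit of a decreasing sequence of upper elements. This is due to W.\ A.\ J.\ Luxemburg for normed spaces \cite[Theorem~60.3]{L} and to Aliprantis in general \cite[Lemma~4.1]{A74}.

\begin{question}[{\cite[Open Problem 2]{A74}}]\label{q3}
Is such an approximation possible for every Hausdorff locally solid vector lattice?
\end{question}

\subsection{Solution}

Apply Proposition~\ref{prop:XT} with $E=\R$ and $D=F=\{0\}$. Then $X$ is the space of finitely supported functions on $A$, and $\hat X=\R^A$.

A pointwise limit of a sequence of countably supported functions is countably supported. Hence every upper element has countable support, and so does every limit of a sequence of upper elements. The constant function $\one$ does not have countable support. This gives the third theorem.

\begin{thm}[{\cite[Theorem 4.4]{MTT}}]
For some Hausdorff locally convex-solid vector lattice $X$ and some $\hat x\in\hat X_+$, no decreasing sequence of upper elements converges to $\hat x$.
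\end{thm}

The answer stays negative if sequences are replaced by nets; see Remark~\ref{rem:nets}.

\section{Question 4}\label{sec:q4}

\subsection{Background}

A Hausdorff locally solid vector lattice is regular in its completion exactly when each positive Cauchy net that order converges to $0$ also converges to $0$ topologically. The locally convex case is due to I.\ Kawai \cite[Theorem~4.1]{K}, and the general case to Aliprantis \cite[Theorem~2.3]{A74}. Testing only decreasing nets leads to the following notion.

\begin{defn}
A locally solid vector lattice has the \emph{generalized (A,~0) property} if $x_\alpha\to0$ for each of its Cauchy nets with $x_\alpha\downarrow0$.
\end{defn}

\begin{question}[{\cite[Open Problem 3]{A74}}]\label{q4}
Does the generalized (A,~0) property force a Hausdorff space to be regular in its completion?
\end{question}

\subsection{Solution}

For a nonempty set $S\subseteq[0,1]$, let $C_s(S)$ be the vector lattice of continuous real functions on $S$, with the Hausdorff topology generated by the lattice seminorms
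\[
p_K(f)=\max_{t\in K}|f(t)|,\qquad K\subseteq S\text{ nonempty, countable and compact}.
\]
This family of seminorms is directed. Complete topologies of a similar kind on $C[0,1]$ appear in the work of L.\ Frerick and S.\ Shkarin \cite{FS}. We include the standard proof of completeness.

\begin{lem}\label{lem:complete}
$C_s(S)$ is complete.
\end{lem}

\begin{proof}
A Cauchy net converges to some function $f\colon S\to\R$, uniformly on each countable compact $K\subseteq S$. Thus $f|_K$ is continuous for each such $K$. A convergent sequence in $S$ together with its limit is such a set, so $f$ is continuous.
\end{proof}

For a nonempty compact set $K\subseteq[0,1]$ and $n\in\N$, define $u_{K,n}\in C[0,1]$ by
\[
u_{K,n}(t)=\min\{1,\,n\operatorname{dist}(t,K)\}.
\]
This function is $0$ on $K$, and it is $1$ at all points whose distance from $K$ is at least $1/n$.

Our example is the diagonal
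\[
X=\{\,(f,f):f\in C[0,1]\,\}\subseteq C_s[0,1]\times L_1[0,1].
\]
As a vector lattice, it is isomorphic to $C[0,1]$.

\begin{lem}\label{lem:monotone}
Every monotone Cauchy net in $X$ converges in $X$. In particular, $X$ has the generalized (A,~0) property.
\end{lem}

\begin{proof}
Let $(f_\alpha,f_\alpha)$ be such a net. By Lemma~\ref{lem:complete}, $(f_\alpha)$ converges pointwise to a continuous function $f$. By Dini's theorem the convergence is uniform, so $(f_\alpha,f_\alpha)\to(f,f)$. If the net decreases, then its limit is its infimum, which gives the second assertion.
\end{proof}

\begin{lem}\label{lem:diagonal}
The completion of $X$ is $C_s[0,1]\times L_1[0,1]$, and $X$ is not regular in it.
\end{lem}

\begin{proof}
Let $f,g\in C[0,1]$, and let $K\subseteq[0,1]$ be nonempty, countable and compact. The functions $h_n=f+(g-f)u_{K,n}$ agree with $f$ on $K$. They are uniformly bounded and tend to $g$ off the null set $K$, so $h_n\to g$ in $L_1$. Hence $(f,g)$ lies in the closure of $X$. Since $C[0,1]$ is dense in $L_1[0,1]$, the first assertion follows.

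Now take a closed nowhere dense set $N\subseteq[0,1]$ of positive measure, and put $f_n=\one-u_{N,n}$. These functions decrease, and they tend to $0$ on the dense set $[0,1]\setminus N$. Hence $(f_n,f_n)\downarrow0$ in $X$. But $f_n=1$ on $N$, so in the completion $(f_n,f_n)\ge(0,\chi_N)>0$ for all $n$.
\end{proof}

The last two lemmas together give the fourth theorem.

\begin{thm}[{\cite[Theorem 5.4]{MTT}}]
A Hausdorff locally convex-solid vector lattice can have the generalized (A,~0) property without being regular in its completion.
\end{thm}

\begin{rem}\label{rem:nets}
The same space answers Question~\ref{q3} even if nets are allowed, both in the definition of upper elements and in the approximation. By Lemma~\ref{lem:monotone}, all upper elements belong to $X$, and hence so do all limits of decreasing nets of upper elements. By Lemma~\ref{lem:diagonal}, $(0,\one)\in\hat X_+\setminus X$.
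\end{rem}

\section{Question 5}\label{sec:q5}

\subsection{Background}

Order density of a sublattice always implies regularity. For a metrizable locally solid vector lattice inside its completion, the two conditions are equivalent \cite[Theorem~6.1]{A74}.

\begin{question}[{\cite[Open Problem 4]{A74}}]\label{q5}
If a Hausdorff locally solid vector lattice is regular in its completion, must it be order dense there?
\end{question}

\subsection{Solution}

As was observed in \cite{MTT}, a counterexample is contained in \cite[Example~9.8]{B}. We use a version of it on $[0,1]$, and the regularity argument below is that of \cite[Proposition~6.2]{MTT}. There is no need to identify the completion, because a single element of it is enough.

Let $S_1=[0,1]\cap\Q$ and $S_2=[0,1]\setminus\Q$, and put
\[
X=\{\,(f|_{S_1},f|_{S_2}):f\in C[0,1]\,\}\subseteq C_s(S_1)\times C_s(S_2).
\]
Again $X$ is lattice isomorphic to $C[0,1]$. By Lemma~\ref{lem:complete}, $\hat X$ is the closure of $X$ in this product.

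\begin{lem}
$X$ is regular in $\hat X$ and is not order dense in $\hat X$.
\end{lem}

\begin{proof}
Let $H\subseteq C[0,1]$ have infimum $0$ in $C[0,1]$, and let $(h_1,h_2)\in\hat X$ be a lower bound of the corresponding subset of $X$. Suppose that some $h_i$ takes a strictly positive value. Then there are $\varepsilon>0$ and a nonempty open interval $V\subseteq[0,1]$ with $h_i\ge\varepsilon$ on $V\cap S_i$. Since $S_i$ is dense, every $f\in H$ satisfies $f\ge\varepsilon$ on $V$. Any nonzero continuous function with values in $[0,\varepsilon]$ that vanishes outside $V$ is then a lower bound of $H$, a contradiction. Thus $(h_1,h_2)\le0$, and $X$ is regular.

Nonempty compact sets $K\subseteq S_1$ and $L\subseteq S_2$ are at positive distance from each other. So, for large $n$, the function $u_{K,n}$ is $0$ on $K$ and $1$ on $L$. This shows that $(0,\one)\in\hat X$. An element of $X$ between $0$ and $(0,\one)$ comes from a continuous function that vanishes on the dense set $S_1$, and is therefore $0$. Hence $X$ is not order dense.
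\end{proof}

This proves the last of the five theorems.

\begin{thm}[{\cite[Example 9.8]{B}, \cite[Theorem 6.3]{MTT}}]
A Hausdorff locally convex-solid vector lattice can be regular in its completion without being order dense in it.
\end{thm}

\section*{AI disclosure}

This note was written by an AI model. Unlike the proofs in \cite{MTT}, those given here have not been formalized.

\end{document}
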